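\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{Res}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp decay conditions for Lax operators]{Sharp Decay Conditions for
the Discrete Spectrum and the Spectral Decomposition of $n\times n$ Lax
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

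\begin{abstract}
Spectral decompositions of the generalized Zakharov-Shabat and
Caudrey-Beals-Coifman systems are usually derived under the hypothesis that
the analytic minors of the scattering problem have finitely many simple
zeroes. We determine which decay of the potential forces finiteness. A minor
whose sector of analyticity has opening $\theta$ has finitely many zeroes for
all potentials with $\int|q|e^{w(|x|)}dx<\infty$ if and only if
$\int^\infty w(x)x^{-1-\beta}dx=\infty$, where $\beta=\pi/(\pi+\theta)$. For
a half-plane this is Pavlov's exponent $1/2$. For Lax operators with
$\Z_n$-reduction it is $n/(n+2)$, and it is sharp within the reduced class.
Under the same condition we prove the spectral decomposition, with multiple
eigenvalues and spectral singularities allowed and with no smoothness required
of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Two families of integrable nonlinear evolution equations (NLEE) motivate this
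paper: the $N$-wave equations \cite{ZMNP}
\[
i[J,Q_t]-i[\tilde J,Q_x]=\big[[J,Q],[\tilde J,Q]\big],
\]
with constant diagonal $J$ and $\tilde J$, and the affine Toda chain
\cite{Mikh}
\[
\partial_x\partial_tQ_j=e^{Q_{j+1}-Q_j}-e^{Q_j-Q_{j-1}},\qquad j\in\Z_n .
\]
Both are solved by means of a Lax operator
\begin{equation}\label{eq:L}
L(\lambda)=i\frac{d}{dx}+q(x)-\lambda J,\qquad J=\diag(a_1,\dots,a_n),
\qquad q_{jj}=0,
\end{equation}
where the $a_j$ are distinct. It is called a generalized Zakharov-Shabat
system (GZSs) when $J$ is real, and a Caudrey-Beals-Coifman system (CBCs) when
$J$ is complex. The first family comes with the $\Z_2$-reduction
\begin{equation}\label{eq:Z2}
J=J^\dagger,\qquad q=Bq^\dagger B,\qquad B=\diag(b_1,\dots,b_n),\quad
b_j=\pm1 ,
\end{equation}
and the second with the $\Z_n$-reduction
\begin{equation}\label{eq:Zn}
a_j=c\,\omega^j,\qquad q=\sum_{p=1}^{n-1}\psi_p(x)K^p,\qquad
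\omega=e^{2\pi i/n},\quad K=\sum_{j\in\Z_n}E_{j,j+1}.
\end{equation}

\subsection*{The finiteness hypothesis}

Gerdjikov \cite{Ge} constructs the resolvent of \eqref{eq:L} from its
fundamental analytic solutions (FAS) and derives the spectral decomposition;
see also \cite{GeYa}. He makes two assumptions: (C.1) $q$ is of Schwartz
type, and (C.2) the analytic minors, whose zeroes are the singular points of
the FAS, have finitely many zeroes, all simple. He notes in \cite[\S3]{Ge}
that the derivation is not fully rigorous, and singles out as an obstacle the
lack of explicit conditions on $q$ that could replace (C.2). Beals and Coifman
\cite{BeCo} proved that (C.2) holds for generic potentials. Zhou \cite{Zhou}
showed that it can fail for Schwartz potentials, and developed an inverse
scattering theory that does without it.

For the Schr\"odinger operator with complex potential the corresponding
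question was answered by Pavlov \cite{Pav}. The bound
$|q|\le Ce^{-\eps|x|^{1/2}}$ implies finiteness, and no smaller exponent does.
See \cite{TuBa} for the whole line, \cite{EgGo} for Jacobi matrices, and
\cite{BFV} for bounds on the number of eigenvalues. In these works the
determinant is analytic in a half-plane or a disc, and the critical exponent
is $1/2$. We show that for the CBCs the exponent depends on the position of
the points $a_j$ in the plane, and we compute it for every $J$.

\subsection*{Statement of the results}

To a proper nonempty subset $I\subset\{1,\dots,n\}$ we attach the set
\[
\Omega_I=\{\lambda:\ \im\lambda(a_j-a_l)>0\ \text{ for all } j\in I,\
l\notin I\}.
\]
We call $I$ \emph{admissible} if $\Omega_I\ne\emptyset$. Then $\Omega_I$ is a
sector of some opening $\theta_I\in(0,\pi]$, and we put
\[
\beta_I=\frac{\pi}{\pi+\theta_I}\in\left[\tfrac12,1\right).
\]
To each admissible $I$ corresponds a minor $m_I(\lambda)$, analytic in
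$\Omega_I$; its definition is recalled in Section \ref{sec:2}. For real $J$
these are the upper and lower principal minors of the scattering matrix.

A \emph{weight} is a continuous nondecreasing function $w\ge0$ on
$[0,\infty)$ such that $w(e^t)$ is convex in $t$. The class $\mathcal M_w$
consists of the potentials with $\int_\R|q(x)|e^{w(|x|)}dx<\infty$. Our
condition is
\begin{equation}\tag{$\mathrm W_\beta$}
\int_1^\infty\frac{w(x)}{x^{1+\beta}}\,dx=\infty .
\end{equation}

\begin{theorem}\label{th:main}
Let $I$ be admissible and let $w$ be a weight.

{\rm A)} Suppose $(\mathrm W_{\beta_I})$ holds and $q\in\mathcal M_w$. Then
$m_I$ has finitely many zeroes in the closed sector $\overline\Omega_I$, each
of finite order.

{\rm B)} Suppose $(\mathrm W_{\beta_I})$ fails. Let
$\mu_p\in\overline\Omega_I$, $p=1,2,\dots$, be any points with
$0<|\mu_p|\le2^{-p}$. Then there is a Schwartz potential $q\in\mathcal M_w$,
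which together with each of its derivatives is $O(e^{-w(|x|)})$, such that
$m_I(\mu_p)=0$ for all $p$.

{\rm C)} If $a_j=c\,\omega^j$, the potential in {\rm B)} can be chosen to
satisfy \eqref{eq:Zn}. If $J$ is real and $b_j=b_l$ for some $j\in I$,
$l\notin I$, it can be chosen to satisfy \eqref{eq:Z2}.
\end{theorem}

Let $\beta(J)$ be the largest of the $\beta_I$. By the theorem, all minors of
all potentials in $\mathcal M_w$ have finitely many zeroes if and only if
$(\mathrm W_{\beta(J)})$ holds. In particular, the bound
$|q|\le Ce^{-\eps|x|^\beta}$ guarantees finiteness exactly when
$\beta\ge\beta(J)$. Some values are:
\begin{center}
\begin{tabular}{ll}
position of the $a_j$ & $\beta(J)$\\ \hline
on a line (GZSs) & $1/2$\\
vertices of a regular $n$-gon, as in \eqref{eq:Zn} & $n/(n+2)$\\
vertices of a triangle with largest angle $\varphi$ & $\pi/(2\pi-\varphi)$
\end{tabular}
\end{center}
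The last line shows that already for $n=3$ no exponent below $1$ serves for
all $J$.

Part A) is proved in Section \ref{sec:2}. It follows Pavlov's idea of using
quasi-analyticity, here in a sector. Parts B) and C) take most of the work and
are proved in Section \ref{sec:3}. In Section \ref{sec:4} we prove the
spectral decomposition with both (C.1) and (C.2) replaced by
$(\mathrm W_\beta)$. We also show there that Pavlov's condition does not imply
finiteness for scalar operators of order $n\ge3$. Two lemmas from function
theory are proved in the appendices.

\section{The analytic minors and their zeroes}\label{sec:2}

\subsection*{Preliminaries: Jost solutions in exterior powers}

We use the standard construction by wedge products, see \cite{BDT}. Fix an
admissible $I$ with $k$ elements and let $q\in L^1$. For a set of indices $A$
we write $A'$ for its complement, $a_A=\sum_{j\in A}a_j$, and
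$e_A=\bigwedge_{j\in A}e_j$ in increasing order. Matrices act on exterior
powers of $\C^n$ by the Leibniz rule, so that $Je_A=a_Ae_A$.

Let $\Gamma_I$ be the convex cone generated by the differences $a_j-a_l$ with
$j\in I$, $l\notin I$. It is a closed sector of opening $\pi-\theta_I$, and
$|e^{i\lambda z}|\le1$ for $z\in\Gamma_I$, $\lambda\in\overline\Omega_I$. If
$|A|=k$, then $a_I-a_A=a_{A'}-a_{I'}$ is a sum of such differences and lies in
$\Gamma_I$. Hence for $\lambda\in\overline\Omega_I$ the exponentials in the
Volterra equations
\begin{equation}\label{eq:Xi}
\begin{split}
\Xi^-(x,\lambda)&=e_I+i\int_{-\infty}^x
e^{i\lambda(a_I-J)(x-y)}q(y)\,\Xi^-(y,\lambda)\,dy,\\
\Xi^+(x,\lambda)&=e_{I'}-i\int_x^{\infty}
e^{i\lambda(a_{I'}-J)(x-y)}q(y)\,\Xi^+(y,\lambda)\,dy
\end{split}
\end{equation}
have norm at most $1$. The Neumann series converge uniformly. So $\Xi^\pm$ are
bounded, continuous on $\overline\Omega_I$ and analytic in $\Omega_I$.

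By variation of constants, $e^{-i\lambda a_{I'}x}\Xi^+$ is the \emph{only}
solution $\Psi$ of $L\Psi=0$ in $\bigwedge^{n-k}\C^n$ with
$e^{i\lambda a_{I'}x}\Psi\to e_{I'}$ as $x\to+\infty$. The solution
$e^{-i\lambda a_Ix}\Xi^-$ is characterized in the same way at $-\infty$. Since
$\tr q=0$, the product $\Xi^-\wedge\Xi^+$ does not depend on $x$. The minor is
defined by
\begin{equation}\label{eq:m}
\Xi^-(x,\lambda)\wedge\Xi^+(x,\lambda)=m_I(\lambda)\,e_I\wedge e_{I'} .
\end{equation}
Equivalently, $m_I$ is the limit of the $e_I$-component of $\Xi^-$ as
$x\to+\infty$.

\begin{proposition}\label{pro:m}
{\rm a)} As $\lambda\to\infty$ in $\overline\Omega_I$ we have $\Xi^-\to e_I$
and $\Xi^+\to e_{I'}$ uniformly in $x$. Hence $m_I\to1$.

{\rm b)} If all moments of $|q|$ are finite, then all $\lambda$-derivatives of
$\Xi^\pm(x,\lambda)$ and $m_I(\lambda)$ extend continuously to
$\overline\Omega_I$.

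{\rm c)} If $q\in\mathcal M_w$, there are a complex measure $\nu$ on
$\Gamma_I$ and a constant $C_0=C_0(J)$ such that
\[
m_I(\lambda)=\int_{\Gamma_I}e^{i\lambda z}d\nu(z),\qquad
\int_{\Gamma_I}e^{w(|z|/C_0)}d|\nu|(z)<\infty .
\]
\end{proposition}

\begin{proof}
a) Write the first equation in \eqref{eq:Xi} as
$\Xi^-=e_I+\mathcal T\Xi^-$. Then
$\Xi^--e_I=(1-\mathcal T)^{-1}\mathcal Te_I$, and $(1-\mathcal T)^{-1}$ is
bounded on $L^\infty$ uniformly in $\lambda$. Since $q$ has zero diagonal, the
components of $\mathcal Te_I$ are
\[
\pm i\int_{-\infty}^xq_{lj}(y)e^{i\lambda(a_j-a_l)(x-y)}dy,\qquad j\in I,\
l\notin I .
\]
For $q\in C^1_c$ they are $O(1/\lambda)$ uniformly in $x$, by integration by
parts. By density they tend to zero uniformly for every $q\in L^1$. The same
argument applies to $\Xi^+$.

c) Let $q_{A\tilde A}$ denote the matrix elements of $q$ in
$\bigwedge^k\C^n$. The Neumann series gives
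\begin{equation}\label{eq:series}
m_I(\lambda)=1+\sum_{N\ge1}i^N\sum_{A_1,\dots,A_{N-1}}
\int_{x_1<\dots<x_N}e^{i\lambda z}\prod_{p=1}^Nq_{A_pA_{p-1}}(x_p)\,dx_p ,
\end{equation}
where $A_0=A_N=I$ and $z=\sum_{p=1}^{N-1}(a_I-a_{A_p})(x_{p+1}-x_p)$. Thus
$z\in\Gamma_I$ and $|z|\le C_0\max_p|x_p|$ with $C_0=2\max_A|a_I-a_A|$. It
follows that $e^{w(|z|/C_0)}\le\prod_pe^{w(|x_p|)}$. Let $\nu$ be the unit
mass at $0$ plus the images, under the maps $z$, of the measures in
\eqref{eq:series}. The terms of order $N$ contribute at most
$(C\int|q|e^{w})^N/N!$ to the weighted variation of $\nu$, and this is
summable.

b) The series for $\Xi^\pm(x,\lambda)$ have the same form, with
$|z|\le C_0(1+|x|)\prod_p(1+|x_p|)$. They can therefore be differentiated term
by term any number of times.
\end{proof}

\subsection*{Finiteness of the set of zeroes}

Since $w(e^t)$ is convex, $w(x)/\ln x$ has a limit as $x\to\infty$. Under
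$(\mathrm W_\beta)$ this limit is infinite, so $e^w$ grows faster than any
power. The following uniqueness theorem is of a classical type, see
\cite{Car,Kor}. Appendix \ref{sec:A} proves it in the form needed here.

\begin{lemma}\label{lem:uniq}
Let $\nu$ be a complex measure on $\Gamma_I$ with
$\int e^{w(|z|)}d|\nu|<\infty$, where $w$ satisfies $(\mathrm W_{\beta_I})$.
If $\int z^pd\nu=0$ for all $p\ge0$, then $\int e^{i\lambda z}d\nu=0$ for all
$\lambda\in\Omega_I$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main} {\rm A)}]
Suppose that $m_I$ and all its derivatives vanish at a point
$\lambda_0\in\overline\Omega_I$. Then all moments of
$e^{i\lambda_0z}d\nu(z)$ vanish, where $\nu$ is the measure of Proposition
\ref{pro:m}. The weight $w(x/C_0)$ also satisfies $(\mathrm W_{\beta_I})$, so
the lemma gives $m_I=0$ on $\lambda_0+\Omega_I$. This contradicts $m_I\to1$.

Thus at every zero $\lambda_0$, Taylor's formula on the convex set
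$\overline\Omega_I$ gives $m_I=(\lambda-\lambda_0)^p(C+o(1))$ with finite $p$
and $C\ne0$. The zeroes are therefore isolated. They form a compact set, hence
a finite one.
\end{proof}

\section{The dressing method and infinite discrete spectrum}\label{sec:3}

The potential in Theorem \ref{th:main} B) will consist of a narrow core, whose
transfer matrix has an almost vanishing minor, and a small tail. The tail is
produced by $\db$-dressing \cite{BeCo2,ZaMa}. We measure its decay by the size
of the $\db$-data near $\lambda=0$, in the spirit of Dyn'kin's pseudoanalytic
extension \cite{Dyn}. In this description the nonlinear terms only multiply
the data by bounded functions, so the contraction principle applies without
loss of decay.

\subsection*{The spaces of data}

In this section $\beta=\beta_I$, $\gamma=\pi/\theta_I$, and
$(\mathrm W_\beta)$ fails. We replace $w$ by
\[
x^{1/4}+\int_1^\infty\min(x,t)\,w(t)\,t^{-2}dt .
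\]
This function majorizes $w$ for $x\ge1$. It still violates
$(\mathrm W_\beta)$, because $\beta\ge1/2$ and
$\int_0^\infty\min(x,t)x^{-1-\beta}dx=Ct^{1-\beta}$. From now on we use only
that $w$ is increasing and concave, that $w(0)=0$, $w\ge x^{1/4}$, and
$\int_1^\infty wx^{-1-\beta}dx<\infty$. In particular $w(x)=o(x^\beta)$.

For $r>0$ put
\[
X=r^{-1-\gamma},\qquad\sigma(r)=e^{-2w(X)},\qquad
\tau(r)=\min\{2w(X)/X,\ c_1r\},
\]
where $c_1>0$ is a small constant depending on $J$. Since $X^{\beta-1}=r$, we
have $\tau=2w(X)/X=o(r)$ for small $r$. Moreover
\begin{equation}\label{eq:decay}
\sigma(r)e^{-x\tau(r)}\le Ce^{-2w(x)},\qquad x\ge0,\quad0<r\le4 .
\end{equation}
For small $r$ this follows from $w(x)\le w(X)+xw(X)/X$. For the other $r$ the
function $\tau$ is bounded below, and $w(x)=o(x)$.

Put $d_{jl}(\lambda)=\im\lambda(a_l-a_j)$ and
\[
S_{jl}=\{0<|\lambda|\le4:\ d_{jl}(\lambda)\ge\tau(|\lambda|)\},\qquad
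S=\bigcup_{j\in I,\ l\notin I}S_{jl}.
\]
Let $\mathcal R$ be the Banach space of off-diagonal matrix functions $\rho$
such that $\rho_{jl}=0$ outside $S_{jl}$ and
$\|\rho\|=\operatorname{ess\,sup}|\rho(\lambda)|/\sigma(|\lambda|)$ is finite.
Let $\mathcal S$ be the space of scalar functions vanishing outside $S$, with
the same norm. We write
\[
\mathcal Cu(\lambda)=\frac1\pi\int_\C\frac{u(\mu)}{\lambda-\mu}\,d^2\mu .
\]
If $u$ is bounded and supported in $|\lambda|\le4$, then $\mathcal Cu$ is the
unique continuous solution of $\db f=u$ that vanishes at infinity, and
$\|\mathcal Cu\|_\infty\le C\|u\|_\infty$. Let $D$ be the disc $|\lambda|<6$.

The next lemma solves the linear version of our problem. It is proved in
Appendix \ref{sec:B}.

\begin{lemma}\label{lem:E}
For every sufficiently small $c_1$ there is a bounded linear operator
$\mathcal E:H^\infty(D)\to\mathcal S$ such that $g+\mathcal C\mathcal Eg$
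vanishes at all the points $\mu_p$, for every $g\in H^\infty(D)$.
\end{lemma}

\subsection*{The tail of the potential}

For $\rho\in\mathcal R$ put
$\rho^{(x)}=e^{-i\lambda Jx}\rho\,e^{i\lambda Jx}$. Its entries have modulus
$|\rho_{jl}|e^{-xd_{jl}}$, so $\|\rho^{(x)}\|_\infty\le C\|\rho\|$ for
$x\ge-1$. For small $\|\rho\|$ and $x\ge-1$ the equation
\begin{equation}\label{eq:dbar}
\xi(x,\cdot)=\one+\mathcal C\big(\xi(x,\cdot)\rho^{(x)}\big)
\end{equation}
is solved by a Neumann series. The solution is smooth in $x$ and holomorphic
in $\rho$. At infinity $\xi=\one+Q_\rho(x)/\lambda+O(\lambda^{-2})$, where
$Q_\rho=\pi^{-1}\int\xi\rho^{(x)}d^2\lambda$. We put $q_\rho=[J,Q_\rho]$.

\begin{proposition}\label{pro:tail}
{\rm a)} The function $\xi e^{-i\lambda Jx}$ solves $L\psi=0$ with potential
$q_\rho$, for $x\ge-1$ and all $\lambda$. As $x\to+\infty$ we have
$\xi\to\one$, and $q_\rho$ and each of its derivatives are $O(e^{-2w(x)})$.

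{\rm b)} If $a_j=c\,\omega^j$ and
\begin{equation}\label{eq:rZn}
\rho_{jl}(\omega\lambda)=\omega\,\rho_{j+1,l+1}(\lambda),
\end{equation}
then $q_\rho$ has the form \eqref{eq:Zn}.

{\rm c)} If $J$ is real and
\begin{equation}\label{eq:rZ2}
\rho(\lambda)=-\rho(\lambda^*)^\dagger,
\end{equation}
then $q_\rho=q_\rho^\dagger$.
\end{proposition}

\begin{proof}
a) The function $Y=i\xi_x+q_\rho\xi-\lambda[J,\xi]$ is continuous in $\lambda$
and vanishes at infinity. From $\db\xi=\xi\rho^{(x)}$ and
$i\partial_x\rho^{(x)}=\lambda[J,\rho^{(x)}]$ we get $\db Y=Y\rho^{(x)}$.
Hence $Y=\mathcal C(Y\rho^{(x)})$, and so $Y=0$. By \eqref{eq:decay},
$\rho^{(x)}$ and its $x$-derivatives are $O(e^{-2w(x)})$ uniformly in
$\lambda$. Differentiating \eqref{eq:dbar} gives the same bound for $\xi-\one$,
for $Q_\rho$, and for their derivatives.

b) We have $KJK^{-1}=\omega J$ and
$\rho(\omega\lambda)=\omega K\rho(\lambda)K^{-1}$. So $\xi(x,\omega\lambda)$
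and $K\xi(x,\lambda)K^{-1}$ solve the same $\db$-problem and coincide. Then
$KQ_\rho K^{-1}=\omega^{-1}Q_\rho$, and $q_\rho$ commutes with $K$.

c) The product $\xi(x,\lambda)\xi(x,\lambda^*)^\dagger$ is annihilated by
$\db$, so it equals $\one$. Thus $Q_\rho^\dagger=-Q_\rho$.
\end{proof}

We treat three classes of potentials: unreduced, of the form \eqref{eq:Zn},
and Hermitian. Accordingly $\mathcal R_0$ denotes $\mathcal R$ itself, or its
closed real subspace defined by \eqref{eq:rZn} or by \eqref{eq:rZ2}.

\subsection*{Matching the tail to a core}

Let $q_0$ be a smooth potential of the given class with compact support in
$(-1,0)$. Put $T_0=W(0)$, where $W'=iq_0W$ and $W(-1)=\one$. Consider the
matrix whose $j$-th column is $T_0e_j$ for $j\in I$ and $e_j$ for $j\notin I$.
Its determinant is the principal minor of $T_0$ on $I$. For $j\in I$,
$l\notin I$ let $c_{jl}$ be the determinant obtained from it when the column
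$e_l$ is replaced by $e_j$.

\begin{proposition}\label{pro:match}
Suppose that
\begin{enumerate}
\item[(i)] the principal minor of $T_0$ on $I$ vanishes;
\item[(ii)] the operator $\Lambda:\mathcal R_0\to\mathcal S$,
$\Lambda\rho=\sum_{j\in I,\,l\notin I}c_{jl}\rho_{jl}$, has a bounded
real-linear right inverse $V$.
\end{enumerate}
Then the given class contains a potential with the properties stated in
Theorem \ref{th:main} {\rm B)}.
\end{proposition}

\begin{proof}
Take a smooth real function $\kappa$ equal to $0$ on $(-\infty,-1/2]$ and to
$1$ on $[0,\infty)$. For $0<\eps<1$ and small $\rho\in\mathcal R$ put
\[
q(x)=\eps^{-1}q_0(x/\eps)+\kappa(x/\eps)\,q_\rho(x).
\]
By Proposition \ref{pro:tail} this potential has the required smoothness and
decay. It belongs to the given class when $\rho\in\mathcal R_0$.

The transfer matrix $W(\lambda)$ of $L$ over $[-\eps,0]$ is the value at $y=0$
of the solution of
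\[
W_y=i\big(q_0(y)+\eps\kappa(y)q_\rho(\eps y)-\eps\lambda J\big)W,\qquad
W|_{y=-1}=\one .
\]
It is holomorphic in $(\lambda,\rho)$, and $W=T_0+O(\eps)$ uniformly for
$\lambda\in D$ and small $\rho$.

Let $\xi_l$ be the columns of $\xi(0,\lambda)$. For $\lambda\in D$ let
$M(\lambda)$ be the determinant with columns $We_j$ for $j\in I$ and $\xi_l$
for $l\notin I$. If $\lambda\in\overline\Omega_I$, the characterization of
$\Xi^\pm$ by their asymptotics gives
\[
\Xi^-(0,\lambda)=e^{i\eps\lambda a_I}\bigwedge_{j\in I}We_j,\qquad
\Xi^+(0,\lambda)=\bigwedge_{l\notin I}\xi_l .
\]
Hence $m_I=e^{i\eps\lambda a_I}M$ on $\overline\Omega_I\cap D$, and it is
enough to make $M$ vanish at the $\mu_p$.

Let $M_{jl}$ be the determinant $M$ with $\xi_l$ replaced by $\xi_j$. We have
$\db\xi_l=\sum_{j\ne l}\xi_j\rho_{jl}$, and the terms with $j\notin I$ produce
a repeated column in $M$. Therefore
\[
u:=\db M=\sum_{j\in I,\ l\notin I}M_{jl}\,\rho_{jl}\in\mathcal S,\qquad
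g:=M-\mathcal Cu\in H^\infty(D).
\]
If we achieve
\begin{equation}\label{eq:fix}
u=\mathcal Eg,
\end{equation}
then $M=g+\mathcal C\mathcal Eg$, and Lemma \ref{lem:E} finishes the proof.

Now $\xi(0,\cdot)=\one+\mathcal C\rho+O(\|\rho\|^2)$. Together with (i) this
gives, uniformly on $D$,
\[
M=\mathcal C\Lambda\rho+O(\eps+\|\rho\|^2),\qquad
M_{jl}=c_{jl}+O(\eps+\|\rho\|).
\]
So $u=\Lambda\rho+O(\eps+\|\rho\|^2)$ in $\mathcal S$, and
$g=O(\eps+\|\rho\|^2)$ in $H^\infty(D)$. Thus
\[
u-\mathcal Eg=\Lambda\rho+N_\eps(\rho),\qquad
\|N_\eps(\rho)\|\le C(\eps+\|\rho\|^2),
\]
where $N_\eps$ is holomorphic on a fixed ball of the complex space
$\mathcal R$. On the ball $\|\rho\|\le2\sqrt\eps$ we have $N_\eps=O(\eps)$. By
Cauchy's inequality, its Lipschitz constant on $\|\rho\|\le\sqrt\eps$ is
$O(\sqrt\eps)$. For small $\eps$ the map $\rho\mapsto-VN_\eps(\rho)$ is
therefore a contraction of the ball $\|\rho\|\le\sqrt\eps$ of $\mathcal R_0$
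into itself. Its fixed point solves \eqref{eq:fix}.
\end{proof}

To prove parts B) and C) of Theorem \ref{th:main} it remains to find a core
satisfying (i) and (ii) in each class. Write $\C^I$ for the span of the $e_j$,
$j\in I$. Note that $c_{jl}\ne0$ exactly when $T_0\C^I$, the vector $e_j$, and
the vectors $e_p$ with $p\notin I$, $p\ne l$, together span $\C^n$.

\subsection*{The CBCs without reduction}

Every $T_0\in SL(n,\C)$ is a product of matrices $\one+tE_{jl}$, $j\ne l$.
Hence it arises from a potential $q_0$ made of finitely many bumps with
disjoint supports. Choose $T_0$ so that $T_0\C^I$ is spanned by
$\sum_{l\notin I}e_l$ and by the differences $e_j-e_{j'}$, $j,j'\in I$. Then
(i) holds and all $c_{jl}$ are nonzero. Split $S$ into disjoint measurable
pieces $\tilde S_{jl}\subset S_{jl}$. Define $\rho=Vu$ by $\rho_{jl}=u/c_{jl}$
on $\tilde S_{jl}$, and by zero elsewhere. This gives (ii) and proves B).

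\subsection*{The GZSs with $\Z_2$-reduction}

Let $j\in I$, $l\notin I$ and $b_j=b_l$. A potential whose only nonzero
entries are $q_{jl}$ and $q_{lj}=q_{jl}^*$ satisfies \eqref{eq:Z2}. By
\eqref{eq:series}, its minor $m_I$ is that of the corresponding $2\times2$
system. So we may assume that $n=2$, $I=\{1\}$ and $B=\one$.

Take $q_0=\frac\pi2b(x)(E_{12}+E_{21})$, where $b$ is a real bump with
integral $1$. Then $T_0=i(E_{12}+E_{21})$, so (i) holds and $c_{12}=-i$. Here
$S=S_{12}$. We put $\rho_{12}=u/c_{12}$ and determine $\rho_{21}$ from
\eqref{eq:rZ2}. This gives (ii).

Determining $\rho_{21}$ from \eqref{eq:rZn} instead settles the reduction
\eqref{eq:Zn} for $n=2$.

\subsection*{The CBCs with $\Z_n$-reduction}

Let $n\ge3$, with indices taken modulo $n$. The admissible sets are the arcs
of consecutive vertices of the polygon. After a cyclic relabelling,
$I=\{1,\dots,k\}$.

We may assume that $2k\le n$. Indeed, the Hodge map $e_A\mapsto\pm e_{A'}$
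turns the action of a matrix $Z$ into that of $\tr Z-Z^T$. By \eqref{eq:Xi},
the minor $m_I$ of the pair $(q,J)$ therefore equals the minor $m_{I'}$ of the
pair $(-q^T,-J)$, which is again of the form \eqref{eq:Zn}.

\emph{The core.} With $\alpha=\pi/(k+1)$ put
\[
T_0=t_0\big(2K+\tfrac12K^{-1}-2\cos\alpha\cdot\one\big).
\]
The eigenvalues of the matrix in brackets are $z+z^{-1}-2\cos\alpha$ with
$|z|=2$. They are nonzero, so we can fix $t_0$ by $\det T_0=1$. Choosing
logarithms of the eigenvalues of $T_0$ with sum zero, we write $T_0=e^{iQ}$,
where $Q$ is a traceless polynomial in $K$. Then $q_0=b(x)Q$ has the form
\eqref{eq:Zn}.

The $I\times I$ block of $T_0$ is tridiagonal with nonzero off-diagonal
entries. It has the right and left null vectors
\[
y_j=2^{-j}\sin j\alpha,\qquad\ell_j=2^{j}\sin j\alpha,\qquad1\le j\le k,
\]
so its rank is $k-1$ and (i) holds. Extend $y$ and $\ell$ by zero. The only
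nonzero components of $T_0y$ are those with indices $0$ and $k+1$.

Suppose that $T_0z+te_j$, with $z\in\C^I$ and $j\in I$, lies in the span of
the $e_p$ with $p\notin I$, $p\ne l$. Applying $\ell$ gives $t=0$. Then $z$ is
a multiple of $y$ and $(T_0z)_l=0$. Consequently
\begin{equation}\label{eq:cjl}
c_{jl}\ne0\quad\text{if and only if}\quad l\in\{0,k+1\}.
\end{equation}

\emph{The geometry of $S$.} Define $v=v(\lambda)$ modulo $n$ by
\[
\im\lambda a_j=|c\lambda|\cos\frac{2\pi}n\Big(j-\frac{k+1}2+v\Big),
\]
and take $|v|\le n/2$. Then $v(\omega\lambda)=v(\lambda)+1$, and $\Omega_I$ is
the sector $|v|<1/2$. In particular $\theta_I=2\pi/n$ and $\beta_I=n/(n+2)$.
For $j\in I$ we have
\begin{equation}\label{eq:dj0}
d_{j0}=2|c\lambda|\,\sin\frac{\pi j}n\,
\sin\frac{2\pi}n\Big(v-\frac{k+1-j}2\Big).
\end{equation}
We require $c_1\le2|c|\sin^2(\pi/n)$.

For $0\le v\le1$, the smallest value of $\im\lambda a_j$ on $I$ is taken at
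$j=k$, and the largest value outside $I$ at $j=0$. So $d_{k0}$ is the largest
of the $d_{jl}$ with $j\in I$, $l\notin I$. For $1\le v\le n/2$, formula
\eqref{eq:dj0} gives $d_{k0}\ge c_1|\lambda|\ge\tau$. If $k\ge2$, it also
gives $d_{k-1,0}\ge\tau$ for $3/2\le v\le n/2$. Using the symmetry
$j\mapsto k+1-j$, $v\mapsto-v$, we obtain
\begin{align}
S\cap\{v\ge0\}&\subset S_{k0},& S\cap\{v\le0\}&\subset S_{1,k+1},
\label{eq:inc1}\\
S\cap\{v\ge\tfrac32\}&\subset S_{k-1,0},&
S\cap\{v\le-\tfrac32\}&\subset S_{2,k+1}\qquad(k\ge2).\label{eq:inc2}
\end{align}

\emph{The right inverse.} Condition \eqref{eq:rZn} links the entries
$\rho_{jl}$ having the same difference $j-l$ modulo $n$, and it respects the
sets $S_{jl}$. For each difference one entry can be prescribed freely. By
\eqref{eq:cjl}, $\Lambda$ involves only the entries $\rho_{j0}$, with
differences $1,\dots,k$, and $\rho_{j,k+1}$, with differences $-k,\dots,-1$.

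If $2k<n$, these differences are distinct. Given $u\in\mathcal S$, put
\begin{equation}\label{eq:V}
\rho_{k0}=u/c_{k0}\ \text{ for }v\ge0,\qquad
\rho_{1,k+1}=u/c_{1,k+1}\ \text{ for }v<0 .
\end{equation}
Extend this by \eqref{eq:rZn} and set everything else equal to zero. By
\eqref{eq:inc1} we have $\rho\in\mathcal R_0$, and $\Lambda\rho=u$.

If $2k=n$, then $k\ge2$, and the only link among the entries involved is
\[
\rho_{1,k+1}(\lambda)=\omega^{-k-1}\rho_{k0}(\omega^{k+1}\lambda).
\]
We split $u$ into two parts. The part supported in $|v|\ge3/2$ is represented
as above, using the unlinked entries $\rho_{k-1,0}$ and $\rho_{2,k+1}$ and the
inclusions \eqref{eq:inc2}. For the part supported in $1/2<|v|<3/2$ we use
\eqref{eq:V}. The link then adds to $\Lambda\rho$ an extra element of
$\mathcal S$, supported where $v$ is within $1/2$ of $\pm n/2$. There
$|v|\ge3/2$, so the extra term is cancelled in the same way as the first part
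was represented.

In both cases $u\mapsto\rho$ is linear and bounded, so (ii) holds. This
completes the proof of Theorem \ref{th:main}.\qed

\section{The resolvent and the spectral decomposition}\label{sec:4}

In this section $\tr J=0$ and $\det J\ne0$, as in \cite[\S3]{Ge}. Let $\Sigma$
be the union of the lines $\im\lambda a_j=0$; it is the $L^2$-spectrum for
$q=0$. It divides the plane into open sectors $\Delta_\nu$. In each of them
the set $I_\nu=\{j:\im\lambda a_j>0\}$ is constant and admissible, and
$\Delta_\nu\subset\Omega_{I_\nu}$. Put $\beta_0=\max_\nu\beta_{I_\nu}$. Thus
$\beta_0=1/2$ for the GZSs and $\beta_0=n/(n+2)$ for \eqref{eq:Zn}.

\subsection*{The kernel of the resolvent}

Fix $\nu$, let $I=I_\nu$ and $\lambda\in\overline\Delta_\nu$. By Levinson's
theorem \cite[Ch.~3, \S8]{CoLe}, for $q\in L^1$ the equation $L\psi=0$ has
fundamental systems $\psi_j^\pm=(e_j+o(1))e^{-i\lambda a_jx}$ as
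$x\to\pm\infty$. Let $V^-(x,\lambda)$ be the span of the $\psi^-_j$ with
$j\in I$, and $V^+(x,\lambda)$ the span of the $\psi^+_l$ with $l\notin I$.
Up to scalar exponentials, the wedge products of these two bases are $\Xi^-$
and $\Xi^+$.

For $\lambda\in\Delta_\nu$ the solutions with values in $V^\pm$ are exactly
those that are square integrable at $\pm\infty$. Hence, by \eqref{eq:m},
\emph{the $L^2$-eigenvalues in $\Delta_\nu$ are the zeroes of $m_{I_\nu}$
there.}

If $m_I(\lambda)\ne0$, let $\Pi(x,\lambda)$ be the projector onto $V^-$ along
$V^+$. For every matrix $Z$,
\begin{equation}\label{eq:Pi}
m_I\,\tr(Z\Pi)\;e_I\wedge e_{I'}=(Z\,\Xi^-)\wedge\Xi^+ .
\end{equation}
Let $U(x,y,\lambda)$ solve $LU=0$ with $U(y,y,\lambda)=\one$; it is entire in
$\lambda$. With $H$ the Heaviside function, put
\begin{align*}
P_\nu(x,y,\lambda)&=U(x,y,\lambda)\Pi(y,\lambda)
=U(x,0,\lambda)\Pi(0,\lambda)U(0,y,\lambda),\\
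R(x,y,\lambda)&=i\big(P_\nu(x,y,\lambda)-H(x-y)U(x,y,\lambda)\big).
\end{align*}
Then $L(\lambda)R=\delta(x-y)\one$. In terms of a FAS $\chi$ one has
$P_\nu=\chi(x,\lambda)\Pi_I\chi^{-1}(y,\lambda)$, where
$\Pi_I=\sum_{j\in I}E_{jj}$.

\begin{proposition}\label{pro:R}
Let $q\in L^1$ and $d(\lambda)=\min_j|\im\lambda a_j|$. For all sufficiently
large $|\lambda|$,
\[
|R(x,y,\lambda)|\le Ce^{-d(\lambda)|x-y|},
\]
with $C$ independent of $x$, $y$ and $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:Pi} and Proposition \ref{pro:m} a), for large $|\lambda|$ we have
$|\Pi-\Pi_I|\le1/2$ for all $x$. A solution $\psi$ with values in $V^-$ then
satisfies $|\psi|\le2|\Pi_I\psi|$. For $x\le y$, variation of constants gives
\[
|\Pi_I\psi(x)|\le e^{-d(y-x)}|\Pi_I\psi(y)|
+2\int_x^ye^{-d(t-x)}|q(t)|\,|\Pi_I\psi(t)|\,dt ,
\]
where $d=d(\lambda)$. Gronwall's inequality yields the bound for $x<y$. For
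$x>y$ we have $R=-iU(\one-\Pi)$, and the same argument applies with $V^+$ and
$\one-\Pi_I$.
\end{proof}

\subsection*{The completeness relation}

Let now $q\in\mathcal M_w$, with $w$ satisfying $(\mathrm W_{\beta_0})$. By
Theorem \ref{th:main} A), the set $\mathcal Z_\nu$ of zeroes of $m_{I_\nu}$ in
$\overline\Delta_\nu$ is finite. Its points on $\partial\Delta_\nu$ are the
spectral singularities. At a zero $\lambda_0$ of order $p$, formula
\eqref{eq:Pi}, Proposition \ref{pro:m} b) and Taylor's formula give
\begin{equation}\label{eq:Laur}
P_\nu(x,y,\lambda)=\sum_{s=1}^p\frac{P^{(s)}(x,y)}{(\lambda-\lambda_0)^s}
+O(1),\qquad\lambda\to\lambda_0,\quad\lambda\in\overline\Delta_\nu ,
\end{equation}
locally uniformly in $x$ and $y$. The kernels $P^{(s)}$ have finite rank. They
form a Jordan chain: $L(\lambda_0)P^{(p)}=0$ and
$L(\lambda_0)P^{(s)}=JP^{(s+1)}$ for $s<p$.

We call the coefficient of $(\lambda-\lambda_0)^{-1}$ the residue, also when
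$\lambda_0$ is a boundary point. Let $\alpha_\nu(\lambda_0)$ be the angle that
$\Delta_\nu$ occupies at $\lambda_0$. It equals $2\pi$ inside, $\pi$ on the
two rays, and the opening of $\Delta_\nu$ at the origin. The finite part of an
integral over $\partial\Delta_\nu$ is defined by removing the
$\eps$-neighbourhood of $\mathcal Z_\nu$, discarding the negative powers of
$\eps$, and letting $\eps\to0$.

\begin{theorem}\label{th:compl}
Let $q\in\mathcal M_w$, where $w$ satisfies $(\mathrm W_{\beta_0})$. For
$f\in C^1_c(\R,\C^n)$ put $f_\nu(x,\lambda)=\int P_\nu(x,y,\lambda)Jf(y)\,dy$.
Then the finite parts below exist, and
\begin{equation}\label{eq:compl}
\begin{split}
f(x)={}&\lim_{r\to\infty}\frac1{2\pi}\sum_\nu\ \mathrm{f.p.}\!
\int_{\partial\Delta_\nu\cap\{|\lambda|<r\}}f_\nu(x,\lambda)\,d\lambda\\
&-\frac i{2\pi}\sum_\nu\sum_{\lambda_0\in\mathcal Z_\nu}
\alpha_\nu(\lambda_0)\res_{\lambda=\lambda_0}f_\nu(x,\lambda).
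\end{split}
\end{equation}
Here $\partial\Delta_\nu$ is positively oriented, all sums are finite, and the
limit is uniform in $x\in\R$.

If $(\mathrm W_{\beta_0})$ fails, then $\mathcal M_w$ contains a Schwartz
potential with infinitely many $L^2$-eigenvalues.
\end{theorem}

\begin{proof}
As functions of $y$, we have $U\,Lf=i\partial_y(Uf)$ and
$P_\nu Lf=i\partial_y(P_\nu f)$. Hence $R(\lambda)L(\lambda)f=f$. With
$h=if'+qf\in L^1$ this reads $\lambda R(\lambda)Jf=-f+R(\lambda)h$. For large
$r$ we get
\[
\frac1{2\pi i}\oint_{|\lambda|=r}R(\lambda)Jf\,d\lambda
=-f+\frac1{2\pi}\int_0^{2\pi}R(re^{i\varphi})h\,d\varphi .
\]
By Proposition \ref{pro:R}, $\|R(re^{i\varphi})h\|_\infty$ is at most
$C\|h\|_1$, and it tends to zero as $r\to\infty$ whenever
$e^{i\varphi}\notin\Sigma$. So the last integral tends to zero uniformly in
$x$. The term $H(x-y)U$ in $R$ is entire and does not contribute to the left
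side. Thus
\begin{equation}\label{eq:arcs}
\frac1{2\pi}\sum_\nu\int_{\Delta_\nu\cap\{|\lambda|=r\}}f_\nu\,d\lambda
\longrightarrow-f\qquad\text{uniformly in }x .
\end{equation}

Apply Cauchy's theorem to $f_\nu$ in $\Delta_\nu\cap\{|\lambda|<r\}$ with the
$\eps$-discs about the points of $\mathcal Z_\nu$ removed. By \eqref{eq:Laur},
the small arc about $\lambda_0$ contributes
$-i\alpha_\nu(\lambda_0)\res f_\nu$, plus a linear combination of
$\eps^{-1},\dots,\eps^{1-p}$, plus $O(\eps)$. So the finite part exists, and
\[
\int_{\Delta_\nu\cap\{|\lambda|=r\}}f_\nu\,d\lambda
+\mathrm{f.p.}\!\int_{\partial\Delta_\nu\cap\{|\lambda|<r\}}f_\nu\,d\lambda
=i\sum_{\lambda_0\in\mathcal Z_\nu}\alpha_\nu(\lambda_0)
\res_{\lambda=\lambda_0}f_\nu .
\]
Together with \eqref{eq:arcs} this gives \eqref{eq:compl}.

For the last assertion take $\nu$ with $\beta_{I_\nu}=\beta_0$, and apply
Theorem \ref{th:main} B) with all $\mu_p$ in $\Delta_\nu$.
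\end{proof}

\begin{remark}
If $J$ is real and all zeroes are simple and non-real, then \eqref{eq:compl}
is the expansion of \cite[\S3]{Ge}, whose method of contour integration we
have followed. Regularized expansions at spectral singularities go back to the
work of Lyantse \cite{Lya} and Pavlov \cite{Pav} on the Schr\"odinger
operator.
\end{remark}

\subsection*{Scalar operators of order $n$}

It is known that \eqref{eq:Zn} is equivalent to a factorized scalar operator
\cite{DrSo,Ge}. Let $\mathcal D=i\,d/dx$, let $\phi_1,\dots,\phi_n$ be complex
Schwartz functions with sum zero, and consider in $L^2(\R)$
\[
L^{(n)}=(\mathcal D+\phi_1)\cdots(\mathcal D+\phi_n)
=\mathcal D^n+\sum_{p=0}^{n-2}u_p(x)\mathcal D^p .
\]

\begin{corollary}\label{cor:scalar}
Let $w$ be a weight and $\beta=n/(n+2)$.

{\rm a)} If $(\mathrm W_\beta)$ holds and $\phi_se^{w(|x|)}\in L^1$ for all
$s$, then $L^{(n)}$ has finitely many eigenvalues outside $\{t^n:t\in\R\}$.

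{\rm b)} If $(\mathrm W_\beta)$ fails, there is such an operator with all
$u_p=O(e^{-w(|x|)})$ and infinitely many eigenvalues outside that set.
\end{corollary}

\begin{proof}
Take $c=1$ and $\phi_s=\sum_p\psi_p\omega^{ps}$. The vectors
$f_s=(\omega^{sj})_{j}$ satisfy $qf_s=\phi_sf_s$ and $Jf_s=f_{s+1}$. For
$\psi=\sum_sy_sf_s$ the equation $L\psi=0$ becomes
$(\mathcal D+\phi_s)y_s=\lambda y_{s-1}$. For $\lambda\ne0$ this is equivalent
to $L^{(n)}y_n=\lambda^ny_n$, and $\psi\in L^2$ exactly when $y_n$ lies in the
Sobolev space $H^n$. Also $\lambda\in\Sigma$ exactly when $\lambda^n=t^n$ for
a real $t$. Now apply parts A) and C) of Theorem \ref{th:main}.
\end{proof}

For example, a fourth order operator can have infinitely many eigenvalues with
coefficients that are $O(e^{-|x|^\beta})$, for any given $\beta<2/3$. Higher
order non-self-adjoint operators have an older literature, for instance
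\cite{Shi}, which we have not been able to consult. We claim no priority for
part a).

\section{Conclusion}

Finiteness of the discrete spectrum of \eqref{eq:L} is governed by the
narrowest sector of analyticity of its minors. Condition $(\mathrm W_\beta)$
replaces the hypotheses (C.1) and (C.2) in the spectral decomposition, and no
weaker weight keeps the discrete part finite.

The criterion characterizes classes of potentials, and it does not decide the
question for each individual potential. No rate of decay could do that: by
\eqref{eq:series}, a potential of small $L^1$-norm has no zeroes however
slowly it decays.

We leave two questions open. Part A) holds under any reduction, but we have
not proved sharpness when a $\Z_n$- and a $\Z_2$-reduction are imposed
together, as for real Toda fields. We have also not estimated the number of
zeroes, which would need a version of \cite{BFV} for sectors.

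\appendix

\section{A uniqueness theorem for measures on a sector}\label{sec:A}

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
Write $\Gamma=\Gamma_I$ and $\beta=\beta_I$. After a rotation, the complement
of $\Gamma$ is the sector $|\arg\zeta|<\pi/(2\beta)$. There we consider
$F(\zeta)=\int(z-\zeta)^{-1}d\nu(z)$. Since the moments vanish,
\[
F(\zeta)=\int\Big(\frac z\zeta\Big)^N\frac{d\nu(z)}{z-\zeta},\qquad
N=0,1,2,\dots
\]
Let $r=|\zeta|\ge1$, and let $s\ge0$ be the slope of a supporting line of the
convex function $\frac12w(e^t)$ at $t=\ln r$. Then
$(|z|/r)^s\le e^{(w(|z|)-w(r))/2}$ for all $z$. With $N=\lceil s\rceil$ we get
\[
(|z|/r)^N\le(1+|z|)\,e^{(w(|z|)-w(r))/2}\le Ce^{w(|z|)-w(r)/2}.
\]
Hence $|F(\zeta)|\le Ce^{-w(|\zeta|)/2}/\dist(\zeta,\Gamma)$.

Put $\zeta=v^{1/\beta}$ with $\re v\ge1$. The angle between $\zeta$ and
$\Gamma$ is at least $1/|v|$, and $|\zeta|\ge|v|$. So
$\dist(\zeta,\Gamma)\ge\sin1$. Thus $\tilde F(v)=F(v^{1/\beta})$ is bounded
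and analytic for $\re v\ge1$, and
\[
\int_\R\frac{\ln|\tilde F(1+it)|}{1+t^2}\,dt
\le C-\frac12\int_1^\infty\frac{w(t^{1/\beta})}{t^2}\,dt
=C-\frac\beta2\int_1^\infty\frac{w(x)}{x^{1+\beta}}\,dx=-\infty .
\]
For a bounded analytic function in a half-plane that is not identically zero,
this integral is finite \cite[Ch.~III]{Koo}. Therefore $F=0$.

Finally let $\lambda\in\Omega_I$ and $f(t)=\int e^{it\lambda z}d\nu(z)$. For
$\im\lambda\zeta<0$ we have
$\int_0^\infty f(t)e^{-it\lambda\zeta}dt=iF(\zeta)/\lambda=0$. By uniqueness
of the Laplace transform, $f=0$.
\end{proof}

\section{The interpolation operator}\label{sec:B}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Write $\theta=\theta_I$ and $r=|\lambda|$. After a rotation,
$\Omega_I=\{|\arg\lambda|<\theta/2\}$. The function
$\delta(\lambda)=\max_{j\in I,\,l\notin I}d_{jl}(\lambda)$ is Lipschitz. It is
nonpositive on $\overline\Omega_I$, and outside this sector
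$\delta\ge c_0\dist(\lambda,\Omega_I)$ for some $c_0>0$. We have
$S=\{0<r\le4:\ \delta\ge\tau\}$. Take $c_1$ so small that $\delta\le2\tau$
implies $|\arg\lambda|\le3\theta/5$.

\emph{Step 1: a function that is very small near the vertex.} Put
\begin{gather*}
\zeta=\Big(1+\frac1\lambda\Big)^\gamma,\qquad
G(\zeta)=\int_{2^\gamma}^\infty\frac\zeta{\zeta+t}\,w(t^{1/\beta})\,
\frac{dt}t,\\
\Phi(\lambda)=e^{-90\,G(\zeta)}\prod_{p\ge1}\Big(1-\frac{\mu_p}\lambda\Big).
\end{gather*}
The integral converges because $\int^\infty w(t^{1/\beta})t^{-2}dt<\infty$,
and $G$ is analytic off $(-\infty,-2^\gamma]$. If $r>2$, then
$|\zeta|<2^\gamma$. If $|\arg\lambda|<2\theta/3$, then
$|\arg\zeta|\le\gamma|\arg\lambda|<2\pi/3$. So $\Phi$ is analytic on the union
$\mathcal U$ of these two regions. It has no zeroes for $2<r\le\infty$.

For $|\arg\zeta|\le2\pi/3$ we have $|\zeta+t|^2\ge3t^2/4$. The quantity
\[
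\re\frac\zeta{\zeta+t}=\frac{|\zeta|^2+t\re\zeta}{|\zeta+t|^2}
\]
is nonnegative for $t\le|\zeta|$. For $t\ge|\zeta|$ it is at least
$|\zeta|^2/(|\zeta|+t)^2-\frac43(\re\zeta)_-/t$, where $(\cdot)_-$ denotes the
negative part. Keeping the first term only for $t\le2|\zeta|$, we get for
large $|\zeta|$
\begin{equation}\label{eq:G}
\re G(\zeta)\ge\frac{\ln2}9\,w(|\zeta|^{1/\beta})
-\frac43(\re\zeta)_-\int_{|\zeta|}^\infty\frac{w(t^{1/\beta})}{t^2}\,dt .
\end{equation}

Let $r\to0$ within the set $\delta\le2\tau$. Then $|\zeta|^{1/\beta}\sim X$,
so eventually $w(|\zeta|^{1/\beta})\ge w(X)/2$, by concavity. Also
$|\arg\zeta|\le\pi/2+C\tau/r$, so that
\[
(\re\zeta)_-\le C\tau r^{-1-\gamma}=2Cw(X).
\]
The integral in \eqref{eq:G} tends to zero, and $(\ln2)/18>1/30$. Hence
$\re G\ge w(X)/30$ for small $r$. The product in $\Phi$ is at most
$\prod_p(1+2^{-p}/r)\le e^{C\ln^2r}$, while $w(X)\ge X^{1/4}$. Consequently,
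for every $N$,
\begin{equation}\label{eq:Phi}
|\Phi(\lambda)|\le C_Nr^N\sigma(r)\qquad\text{for }\delta\le2\tau,\quad
0<r\le4 .
\end{equation}

\emph{Step 2: cutting off the singularities.} Let $\vartheta(t)$ equal $0$ for
$t\le1$, $t-1$ for $1\le t\le2$, and $1$ for $t\ge2$. Put
\[
\eta=1-\vartheta(\delta/\tau)\,\vartheta(5-r),\qquad\tilde\Phi=\eta\,\Phi,
\qquad\tilde\Phi(0)=0 .
\]
The function $\eta$ vanishes near every nonzero point outside $\mathcal U$. So
$\tilde\Phi$ is defined on the whole plane, and by \eqref{eq:Phi} it is
continuous. It equals $\Phi$ on $\overline\Omega_I\setminus\{0\}$ and for
$r\ge4$.

The gradient of $\eta$ vanishes almost everywhere outside $S$. For $r<3$ it
also vanishes where $\delta>2\tau$. Concavity of $w$ gives
$|\tau'|\le C\tau/r$, so $|\nabla\eta|\le C/\tau\le Cr^{-1-\gamma}$. By
\eqref{eq:Phi}, $\db\tilde\Phi=\Phi\,\db\eta$ belongs to $\mathcal S$. The
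origin contributes nothing to this derivative, because $\tilde\Phi$ is
bounded.

\emph{Step 3: the operator.} Let $g\in H^\infty(D)$. In the annulus $4<r<6$
take the Laurent decomposition $g/\Phi=h_++h_-$. Here $h_+$ is analytic in
$D$, while $h_-$ is analytic for $r>4$ and vanishes at infinity. Cauchy's
formula on the circle $r=5$ gives $|h_+|\le C\|g\|_\infty$ for $r\le4$. Hence
\[
\mathcal Eg=h_+\,\db\tilde\Phi
\]
defines a bounded linear operator into $\mathcal S$.

The functions $\tilde\Phi h_+-g$ on $D$ and $-\Phi h_-$ on $r>4$ agree in the
annulus. Together they form a continuous function on $\C$ that vanishes at
infinity and whose $\db$-derivative is $\mathcal Eg$. This function is
therefore $\mathcal C\mathcal Eg$. So $g+\mathcal C\mathcal Eg=\tilde\Phi h_+$
in $D$, and the right side vanishes at every $\mu_p$.
\end{proof}

\end{document}
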